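\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def \d {\delta}
\def \U {\mathcal U}
\def \Der {\operatorname{Der}}

\title[Differential Galois cohomology and Zariski closures]{Differential Galois cohomology and Zariski closures of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le\'on S\'anchez and Pillay proved that $H^1_\d(K,G)$ is finite when $G$ is a linear differential algebraic group over a bounded, differentially large field $(K,\d)$. We give a short proof which treats all such groups at once and uses none of their structure theory. Over a differentially large field, a definable coset in $GL_n$ has a rational point as soon as its Zariski closure has one. Hence $H^1_\d(K,G)$ embeds in the Galois cohomology of the Zariski closure of $G$, and Serre's finiteness theorem applies. We also deduce their existence theorem for parameterized Picard-Vessiot extensions directly from its unparameterized version.
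\end{abstract}

\maketitle

\section{Introduction}

The main purpose of this note is to give a simpler proof of the finiteness theorem of Le\'on S\'anchez and Pillay \cite[Theorem 4.1]{LSP}: if $(K,\d)$ is differentially large and $K$ is bounded, then every linear differential algebraic group $G$ over $K$ has finite differential Galois cohomology $H^1_\d(K,G)$. A secondary purpose is to shorten the route to their theorem on parameterized Picard-Vessiot (PPV) extensions \cite[Theorem 5.1]{LSP}.

All fields have characteristic $0$. Boundedness of $K$ means that its algebraic closure contains finitely many extensions of $K$ of each finite degree. Differential largeness is due to Le\'on S\'anchez and Tressl \cite{LST} and is recalled in Definition~\ref{dlarge}. Closed ordered differential fields and their $p$-adic counterparts have both properties.

The proof in \cite{LSP} has two stages. A group of finite rank is presented as the sharp points of an algebraic D-group, and a D-variety structure is put on the space of isomorphisms between two torsors. A general group is then broken into finite rank, unipotent, toric and semisimple pieces, the last of which require Cassidy's theorems on semisimple differential algebraic groups. The pieces are reassembled by a twisting argument in nonabelian cohomology, worked out in full in \cite{LSMP}. We know of no other proof in the literature. The related triviality theorems of Pillay \cite{Pillay2017} and of Minchenko and Ovchinnikov \cite{MO} are also proved by decomposing the group.

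Here the group is never decomposed. We show that Zariski closure gives an injection
$$H^1_\d(K,G)\longrightarrow H^1(K,\overline G)$$
for every differentially large $K$ and every $G\leq GL_n$. Torsors can be realized as cosets in $GL_n$, and the isomorphisms from $aG$ to $bG$ form another coset, $bGa^{-1}$. Each jet of a coset maps onto the previous one, with affine spaces as fibres. So a $K$-point of the Zariski closure lifts, by linear algebra, to a power series point of the coset, and differential largeness then supplies a $K$-point. Apart from textbook facts, the proof quotes only Serre's theorem on algebraic groups and Pop's characterization of large fields.

Several of the ingredients are borrowed. The idea of comparing with algebraic Galois cohomology, by looking for a rational point on a space of isomorphisms, comes from the finite rank case of \cite{LSP}. Jets of differential algebraic groups, and the vector groups between successive jets, are familiar from work of Buium \cite{Buium} and Pillay \cite{Pillay-foundational}. The passage from jets to power series is the twisted Taylor morphism of \cite{LST}. That paper also uses jets to show that a connected differential algebraic group over a differentially large field has a Kolchin-dense set of rational points, which is the closest earlier result to our Proposition~\ref{points}. In that case the identity is a rational point of every jet. Our observation is that for a coset one needs a rational point only at level zero, and that this gives the whole finiteness theorem.

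\section{Preliminaries}

Until Section~\ref{ppv} we fix an ordinary differential field $(K,\d)$ inside a sufficiently saturated and homogeneous differentially closed field $(\U,\d)$. Let $\Gamma$ be the group of differential automorphisms of $\U$ over $K$. We use the basic properties of $\U$ freely (see \cite{Marker}). The fixed field of $\Gamma$ is $K$, and a definable set is $K$-definable exactly when it is $\Gamma$-stable. The Kolchin topology is noetherian, definable sets are Kolchin constructible, and definable functions are piecewise differential rational.

A \emph{linear differential algebraic group} over $K$ is a $K$-definable subgroup $G$ of some $GL_n(\U)$. Definable subgroups of $GL_n(\U)$, and hence their cosets, are Kolchin closed in $GL_n(\U)$. A \emph{torsor} for $G$ over $K$ is a nonempty $K$-definable set $P\subseteq\U^k$ with a $K$-definable, strictly transitive right action of $G$. As usual, we identify Kolchin's constrained cohomology set $H^1_\d(K,G)$ with the set of such torsors up to $K$-definable isomorphism (see \cite[Chapter VII]{Kolchin} and \cite{Pillay-Galois}). Likewise, for an algebraic group $H$ over $K$, the set $H^1(K,H)$ consists of the algebraic torsors for $H$ over $K$ up to $K$-isomorphism. A bar denotes Zariski closure in $GL_n(\U)$.

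A field $K$ is \emph{large} if the $K$-points are Zariski dense in every $K$-irreducible variety that has a smooth $K$-point. The two theorems that we quote involve no derivation.

\begin{fact}\label{quoted} \
\begin{enumerate}
\item \textup{(Serre \cite[Chapter III, \S4.3]{Serre})} If $K$ is bounded and $H$ is a linear algebraic group over $K$, connected or not, then $H^1(K,H)$ is finite.
\item \textup{(Pop \cite[Proposition 1.1]{Pop})} A field $K$ is large if and only if it is existentially closed in the field $K((t))$.
\end{enumerate}
\end{fact}

\begin{definition}[\cite{LST}]\label{dlarge}
The differential field $(K,\d)$ is \emph{differentially large} if $K$ is large and $(K,\d)$ is existentially closed in each differential field extension in which $K$ is existentially closed as a pure field.
\end{definition}

The next two lemmas are classical and hold over any differential field. We include proofs to keep the argument self-contained.

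\begin{lemma}\label{descent} \
\begin{enumerate}
\item If $E$ is a $K$-vector space, then every $\Gamma$-stable $\U$-subspace $W$ of $\U\otimes_K E$ is spanned by $W\cap E$.
\item Every nonempty $\Gamma$-stable affine subspace $S$ of $\U^N$ has a $K$-point.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each vector lies in $\U\otimes_K E'$ for some finite-dimensional $E'\subseteq E$, so we may assume $E=K^N$. The reduced echelon basis of $W$ is unique, hence fixed by $\Gamma$.

(2) By (1), the span of $S\times\{1\}$ contains a vector $(s,1)$ over $K$, and then $s\in S$.
\end{proof}

Applying (1) to vanishing ideals, we see that a $\Gamma$-stable Zariski closed (respectively, Kolchin closed) subset of $GL_n(\U)$ is cut out by finitely many polynomials (respectively, differential polynomials) over $K$.

The second lemma is Kolchin's differential form of Hilbert's Theorem 90, that is, the triviality of $H^1_\d(K,GL_n)$ \cite[Chapter VII]{Kolchin}, phrased in terms of cosets.

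\begin{lemma}\label{coset}
Every torsor $P$ over $K$ for a $K$-definable group $G\leq GL_n(\U)$ is $K$-definably isomorphic to a $K$-definable coset $aG\subseteq GL_n(\U)$.
\end{lemma}
\begin{proof}
Let $V$ be the $\U$-vector space of maps $f:P\to\U^n$ (row vectors) such that $f(pg)=f(p)g$ for all $p\in P$ and $g\in G$. These maps are definable with parameters, evaluation at any point is an isomorphism $V\to\U^n$, and $\Gamma$ acts on $V$ by $f\mapsto\sigma f\sigma^{-1}$. It suffices to find a basis of $V$ fixed by $\Gamma$. Indeed, using its members as rows gives a $K$-definable map $\phi:P\to GL_n(\U)$ with $\phi(pg)=\phi(p)g$.

We clear denominators in order to apply Lemma~\ref{descent}. Call a map on $P$ \emph{polynomial} if its coordinates are given by elements of the differential polynomial ring $\U\{y\}$, where $y=(y_1,\dots,y_k)$. Put
$$I=\{d\in\U\{y\}: d\cdot f\text{ is polynomial for every }f\in V\}.$$
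A basis of $V$ is given by differential rational functions on each of finitely many constructible pieces of $P$, and one piece contains a nonempty open subset $\{p\in P: h(p)\neq0\}$ of $P$. Multiplying $h$ by the denominators, we may assume that for each $f\in V$ the map $hf$ agrees on this subset with a polynomial map $e$. Then $h^2f=he$ on all of $P$. So $I$ contains an element, $h^2$, which is not identically zero on $P$. As $I$ is a $\Gamma$-stable subspace, Lemma~\ref{descent}(1) gives such an element $d\in I\cap K\{y\}$.

Multiplication by $d$ is now a $\Gamma$-equivariant isomorphism from $V$ onto a space $dV$ of polynomial maps. By Lemma~\ref{descent}(1), the preimage of $dV$ in $\U\{y\}^n$ is spanned by $\Gamma$-fixed elements. Hence so is $dV$, and so is $V$.
\end{proof}

Section~\ref{cosets} contains the key proposition, and Section~\ref{finite} derives the finiteness theorem from it. Section~\ref{ppv}, on PPV extensions, is independent of both.

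\section{Rational points on cosets}\label{cosets}

In this section $X=aH$ is a coset of a definable subgroup $H$ of $GL_n(\U)$. We assume that the set $X$ is $K$-definable; the matrix $a$ need not be over $K$.

For $r\geq0$ let $J_r=GL_n(\U[\epsilon]/(\epsilon^{r+1}))$. This is an algebraic group. We give the element $\sum_{i\leq r}x_i\epsilon^i/i!$ the coordinates $(x_0,\dots,x_r)\in GL_n(\U)\times M_n(\U)^r$. By the Leibniz rule,
$$\nabla_r:GL_n(\U)\to J_r,\qquad g\mapsto(g,\d g,\dots,\d^rg)$$
is a group homomorphism, and it commutes with $\Gamma$. Let $X_r$ and $H_r$ be the Zariski closures of $\nabla_r(X)$ and $\nabla_r(H)$ in $J_r$. Then $H_r$ is an algebraic subgroup of $J_r$, the \emph{jet} $X_r=\nabla_r(a)H_r$ is $\Gamma$-stable, and $X_0=\overline X$.

\begin{lemma}\label{lift}
Every $K$-point $(x_0,\dots,x_r)$ of $X_r$ extends to a $K$-point $(x_0,\dots,x_{r+1})$ of $X_{r+1}$.
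\end{lemma}
\begin{proof}
Truncation $H_{r+1}\to H_r$ is a homomorphism of algebraic groups with dense image, so it is onto. Hence $X_{r+1}\to X_r$ is onto, and its fibres are cosets of the kernel. This kernel is a Zariski closed subgroup of $1+\epsilon^{r+1}M_n(\U)\cong(M_n(\U),+)$. As the characteristic is $0$, it equals $1+\epsilon^{r+1}N$ for a linear subspace $N$ of $M_n(\U)$. Therefore
$$S=\{z\in M_n(\U):(x_0,\dots,x_r,z)\in X_{r+1}\}$$
is a translate of the linear subspace $x_0N$. It is $\Gamma$-stable, so it has a $K$-point by Lemma~\ref{descent}(2).
\end{proof}

\begin{proposition}\label{points}
Let $(K,\d)$ be differentially large. If $\overline X$ has a $K$-point, then so does $X$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lift} there are matrices $x_0,x_1,\dots$ over $K$ with $(x_0,\dots,x_r)\in X_r$ for all $r$. We realize them as the initial values of a power series, as in \cite{LST}.

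Extend $\d$ to $K((t))$ as the sum of the coefficientwise derivation and $d/dt$. For $u=\sum_j c_jt^j\in K[[t]]$, the constant term of $\d^iu$ is
$$(\d^iu)(0)=i!\,c_i+\sum_{j<i}\binom ij j!\,\d^{i-j}c_j.$$
These equations can be solved uniquely for $c_0,c_1,\dots$ in turn, so
\begin{equation}\label{taylor}
u\mapsto\big((\d^iu)(0)\big)_{i\geq0}\quad\text{is a bijection }K[[t]]\to K^{\mathbb N}.
\end{equation}
Let $b\in M_n(K[[t]])$ be the matrix with $(\d^ib)(0)=x_i$ for all $i$. It is invertible because $x_0$ is.

Suppose that a differential polynomial $Q$ over $K$ vanishes on $X$. Write $Q(y)=q(y,\d y,\dots,\d^ry)$ with $q$ an ordinary polynomial over $K$. Then $q$ vanishes on $X_r$, so the constant term of $Q(b)$ is $q(x_0,\dots,x_r)=0$. Each $\d^iQ$ also vanishes on $X$, so each $\d^i(Q(b))$ has constant term $0$. By \eqref{taylor}, $Q(b)=0$.

Thus the finitely many equations over $K$ that define $X$ have a solution in $GL_n(K((t)))$. By Fact~\ref{quoted}(2) and Definition~\ref{dlarge}, they have a solution in $GL_n(K)$.
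\end{proof}

\section{Finiteness of $H^1_\delta(K,G)$}\label{finite}

The second assertion below is Theorem 4.1 of \cite{LSP}.

\begin{theorem}\label{main}
Let $(K,\d)$ be differentially large and let $G\leq GL_n(\U)$ be a linear differential algebraic group over $K$. Then Zariski closure of cosets defines an injection $H^1_\d(K,G)\to H^1(K,\overline G)$. In particular, if $K$ is bounded, then $H^1_\d(K,G)$ is finite.
\end{theorem}
\begin{proof}
By Lemma~\ref{coset}, each class in $H^1_\d(K,G)$ is represented by a $K$-definable coset $X=aG$. The closures $\overline G$ and $\overline X=a\overline G$ are $\Gamma$-stable. So $\overline G$ is a linear algebraic group over $K$, and $\overline X$ is an algebraic torsor for it over $K$.

Let $Y=bG$ be a second $K$-definable coset, and put
$$T=YX^{-1}=bGa^{-1}.$$
This is a $K$-definable coset of the definable group $aGa^{-1}$, and $\overline T=b\overline Ga^{-1}$.

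An equivariant map on $X$ or $\overline X$ is determined by the image of $a$. So the $G$-isomorphisms $X\to Y$ are the maps $x\mapsto cx$ with $c\in T$, and the $\overline G$-isomorphisms $\overline X\to\overline Y$ are the maps $x\mapsto cx$ with $c\in\overline T$. In both cases the map is defined over $K$ exactly when $c\in GL_n(K)$. Hence
$$X\cong_K Y\iff T(K)\neq\emptyset\iff\overline T(K)\neq\emptyset\iff\overline X\cong_K\overline Y,$$
where the middle equivalence is Proposition~\ref{points}. So $X\mapsto\overline X$ is well defined and injective on isomorphism classes. If $K$ is bounded, $H^1(K,\overline G)$ is finite by Fact~\ref{quoted}(1).
\end{proof}

\begin{remark} \
\begin{enumerate}
\item[(i)] Differential largeness was used only in the last sentence of the proof of Proposition~\ref{points}. Over any differential field $K$, the argument shows that if $\overline X\cong_K\overline Y$ then $X$ and $Y$ become isomorphic over $K((t))$.
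\item[(ii)] It is noted in \cite[Remark 4.2]{LSP} that finiteness also holds for $m$ commuting derivations. Our proof covers this case with a change of notation. Take $\epsilon$ and $t$ to be $m$-tuples, use multi-indices, and truncate by total degree. Replace $K((t))$ by the fraction field of $K[[t_1,\dots,t_m]]$. A large field $K$ is existentially closed in this field, since the latter lies in $K((t_1))\cdots((t_m))$ and Laurent series fields are large.
\end{enumerate}
\end{remark}

\section{Existence of PPV extensions}\label{ppv}

Now let $K$ carry two commuting derivations $\d_x$ and $\d_t$, and put $C=K^{\d_x}$. Fix $A\in M_n(K)$ and consider the equation
\begin{equation}\label{linear}
\d_xZ=AZ,\qquad Z\in GL_n.
\end{equation}
A \emph{Picard-Vessiot (PV) extension} for \eqref{linear} is a $\d_x$-field $K(Z)$ generated by a solution and having $C$ as its field of constants. A \emph{PPV extension} is a $\{\d_x,\d_t\}$-field $K\langle Z\rangle$ generated by a solution and having $C$ as its field of $\d_x$-constants. The following contains Theorem 5.1 of \cite{LSP}.

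\begin{theorem}\label{ppvthm}
Suppose that the field $C$ is bounded, large, and existentially closed in the field $K$. Then \eqref{linear} has a PPV extension $L$ in which $C$ is existentially closed as a field. If $(C,\d_t)$ is differentially large, then $(C,\d_t)$ is existentially closed in $(L,\d_t)$.
\end{theorem}

In \cite{LSP} the proof of the next result of Kamensky and Pillay is redone with parameters, using the finiteness theorem. We quote the result and use only its statement.

\begin{fact}[{\cite[Theorem 1.5]{KP}}]\label{kp}
If the field $C$ is bounded, large, and existentially closed in $K$, then \eqref{linear} has a PV extension in which $C$ is existentially closed as a field.
\end{fact}

The parameter can be added afterwards by adjoining antiderivatives. A related construction is due to Wibmer \cite{Wibmer}, who obtains a PPV extension from a tower of PV extensions when $C$ is algebraically closed.

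\begin{lemma}\label{param}
Let $F=K(Z)$ be a PV extension for \eqref{linear}. Then some purely transcendental extension $M$ of $F$ carries commuting derivations, extending $\d_x$ on $F$ and $\d_t$ on $K$, with $M^{\d_x}=C$.
\end{lemma}
\begin{proof}
We recall a standard fact: if $b$ has no antiderivative in a $\d_x$-field $k$, then adjoining a transcendental $u$ with $\d_xu=b$ adds no constants. Indeed, let $p/q\in k(u)$ be a constant in lowest terms, with $q$ monic. Then $q$ divides $\d_xq$, which has smaller degree, so $\d_xq=\d_xp=0$. If $p$ or $q$ had the form $a_mu^m+a_{m-1}u^{m-1}+\cdots$ with $m\geq1$ and $a_m\ne0$, then $-a_{m-1}/(ma_m)$ would be an antiderivative of $b$.

Iterating transfinitely, we obtain a $\d_x$-field $M=F(u_\alpha:\alpha<\lambda)$ with $M^{\d_x}=C$ and $\d_xM=M$, where each $u_\alpha$ is transcendental over $M_\alpha=F(u_\beta:\beta<\alpha)$ and $\d_xu_\alpha\in M_\alpha$. It remains to extend $\d_t$.

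First we check the classical fact that the $F$-vector space $\Der_K(F)$ has a basis commuting with $\d_x$. The map $\rho(E)=Z^{-1}E(Z)$ embeds this space linearly in $M_n(F)$, and since $E(A)=0$,
$$\rho([\d_x,E])=Z^{-1}\big(\d_x(E(Z))-A\,E(Z)\big)=\d_x(\rho(E)).$$
So the image of $\rho$ is $\d_x$-stable. The derivative of a member of its reduced echelon basis thus lies in the image and has all pivot coordinates zero, so it is zero. The corresponding basis $E_1,\dots,E_s$ of $\Der_K(F)$ therefore commutes with $\d_x$.

Let $D_0$ be any derivation of $F$ extending $\d_t$. Then $[\d_x,D_0]$ vanishes on $K$, so it equals $\sum_ib_iE_i$ for some $b_i\in F$. Choose $v_i\in M$ with $\d_xv_i=b_i$. The derivation
$$D=D_0-\sum_iv_iE_i:F\to M$$
extends $\d_t$ and commutes with $\d_x$. Extend $D$ to $M$ recursively, taking for $Du_\alpha$ any antiderivative in $M$ of $D(\d_xu_\alpha)$. Then the derivation $[\d_x,D]$ vanishes on $F$ and on every $u_\alpha$, hence on $M$.
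\end{proof}

\begin{proof}[Proof of Theorem~\ref{ppvthm}]
Take $F=K(Z)$ from Fact~\ref{kp} and $M$ from Lemma~\ref{param}. The $\{\d_x,\d_t\}$-subfield $L=K\langle Z\rangle$ of $M$ is a PPV extension. As fields, $C$ is existentially closed in $F$, and the infinite field $F$ is existentially closed in its purely transcendental extension $M$. So $C$ is existentially closed in $L$. The last assertion follows from Definition~\ref{dlarge}.
\end{proof}

The real case of the theorem of Crespo, Hajto and van der Put \cite{CHvdP} was parameterized in \cite{LSP} under the assumption that $(C,\d_t)$ is a closed ordered differential field. By Theorem~\ref{ppvthm}, no condition on $\d_t$ is needed.

\begin{corollary}
If $K$ is formally real and $C$ is real closed, then \eqref{linear} has a formally real PPV extension.
\end{corollary}
\begin{proof}
A real closed field is bounded and large, and it is existentially closed in a field extension exactly when that extension is formally real.
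\end{proof}

\end{document}
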